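\documentclass[11pt,leqno]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asp}{Assumption}[section]
\newtheorem{deff}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\di}{div}
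\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}

\title{Second-Order Fast-Slow Stochastic Systems\\ with Arbitrary Small Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a particle of small mass $m_\eps$ whose force and friction are fully coupled to a diffusion running on the time scale $\eps$. Nguyen and Yin treated the large deviations of this system for $m_\eps=\eps^2$ and smooth scalar friction. We prove the large deviations principle whenever $m_\eps\to0$ and $m_\eps/\eps\to\theta\in[0,\infty]$, jointly for the position and the occupation measure of velocity and environment. One formula gives the rate function for all $\theta$. The friction may be a nonsymmetric matrix that is only measurable in time and in the fast variable. The rate function is that of the overdamped equation if $\theta=0$. For $\theta>0$ and scalar friction, we determine exactly when this remains true. Our conditions on the mass ratio, on the initial velocity, and on the modulus of continuity of the force cannot be weakened.
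\end{abstract}

\section{Introduction}\label{sec:int}
Stochastic systems that move on several time scales continue to attract attention. For first-order equations, large deviations from the averaged motion were studied by Liptser \cite{Lip96}, Veretennikov \cite{Ver99}, and Feng and Kurtz \cite{FK}. Puhalskii \cite{Puh16} treated fully coupled diffusions in the whole space; see \cite{BDG18,KS} for further developments. For second-order equations, Cerrai and Freidlin \cite{CF15} considered strong damping, Hu and Spiliopoulos \cite{HS} periodic media, and Nguyen and Yin \cite{NY21,NY} random environments. A second-order equation has a time scale of its own, the relaxation time of the velocity. Our subject is the competition between this scale and that of the environment.

We consider the system
\begin{equation}\label{eq:sys}
\begin{cases}
m_\eps\ddot X^\eps_t=F^\eps_t(X^\eps_t,Y^\eps_t)-\lambda^\eps_t(X^\eps_t,Y^\eps_t)\dot X^\eps_t,& X^\eps_0=x^\eps_0,\ \dot X^\eps_0=x_1^\eps\in\R^d,\\[1ex]
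dY^\eps_t=\dfrac1\eps b^\eps_t(X^\eps_t,Y^\eps_t)dt+\dfrac1{\sqrt\eps}\sigma^\eps_t(X^\eps_t,Y^\eps_t)dW_t,& Y^\eps_0=y^\eps_0\in\R^l,
\end{cases}
\end{equation}
where $W$ is a standard Brownian motion. The first equation is Newton's law for a particle of mass $m_\eps>0$ under the force $F^\eps$ and the $d\times d$ friction matrix $\lambda^\eps$. The second describes a fast environment, on which the particle acts in turn.

The closest earlier result is the main theorem of Nguyen and Yin \cite[Theorem 2.1]{NY}. It concerns $m_\eps=\eps^2$ and a scalar friction with bounded derivatives $\nabla_t,\nabla_x,\nabla_y,\nabla_{yy}$. It states that $X^\eps$ and the occupation measure of $Y^\eps$ obey a large deviations principle (LDP), with the rate function that \cite{Puh16} gives for the overdamped equation $\dot X=\lambda^{-1}F$. We ask only that
\begin{equation}\label{eq:mass}
m_\eps\to0\quad\text{and}\quad m_\eps/\eps\to\theta\in[0,\infty]\quad\text{as }\eps\to0,
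\end{equation}
and we require no derivative of the friction. Theorem \ref{thm:main} gives the LDP for $X^\eps$ together with the occupation measure of the pair $(\dot X^\eps,Y^\eps)$. There are three regimes.
\begin{itemize}
\item If $\theta=0$, the velocity follows the environment, and we recover the rate function of \cite{NY}.
\item If $0<\theta<\infty$, velocity and environment form one degenerate fast diffusion. The occupation measure of $Y^\eps$ no longer determines the motion in general.
\item If $\theta=\infty$, the velocity is slower than the environment but faster than the position. A rare event may modulate the environment on this intermediate scale. For this reason, replacing $F$ and $\lambda$ by their averages gives the wrong rate function.
\end{itemize}
For scalar friction and $\theta>0$, the local rate function of position and environment is the overdamped one if and only if $\lambda$ or $F/\lambda$ does not depend on $y$ (Theorem \ref{thm:crit}). Thus $m_\eps=o(\eps)$ is the exact range in which the conclusion of \cite{NY} holds in general. We also show that our condition on the initial velocity is necessary, that our Osgood condition in $x$ is sharp, and that the LDP can fail if $m_\eps/\eps$ has no limit. As in \cite{NY}, the first equation of \eqref{eq:sys} has no noise of its own.

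It is known that typical behavior can depend on the ratio of the mass to a correlation time. For colored noise, see Kupferman, Pavliotis, and Stuart \cite{KPS} and Cerrai, Flandoli, and Xie \cite{CFX}. For a fluctuating friction not coupled to the particle, Fukutani and Akimoto \cite{FA} found the crossover of the effective diffusivity from the mean of $1/\lambda$ to the reciprocal of the mean of $\lambda$. Qian \cite{Qian} and Qian and Yin \cite{QY} proved averaging theorems for fully coupled systems with thermal noise and $m_\eps=\eps^2$. To our knowledge, no LDP for \eqref{eq:sys} with $\theta>0$ has been obtained before.

The proof in \cite{NY} removes the velocity by an integration by parts, which needs a smooth friction and produces errors of order $m_\eps/\eps$. We keep the velocity. The upper bound then follows from an exponential martingale, as in \cite{DV,Puh16}. The lower bound is harder, because the mean velocity depends on the law of the path of $Y^\eps$, and its local variance changes with $X^\eps$. Two observations resolve this. First, every law of finite cost has finite Fisher information in $y$, although the fast pair is degenerate. This extends an estimate of Bogachev, Krylov, and R\"ockner \cite{BKR}; a related bound for kinetic equations is in \cite{DLPS}. It lets us describe a deviation by a density and a current, as in \cite{BC}, and hold both fixed while the position varies. Second, we control the environment through an artificial, slightly noisy velocity, which makes the controlled pair elliptic. The friction then forces the true velocity to follow the artificial one. The use of relative entropy and occupation measures in this step follows \cite{DE,BDG18}.

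Section \ref{sec:main} states and proves the LDP. Section \ref{sec:sharp} treats the validity of the overdamped rate function and the sharpness of the hypotheses. Section \ref{sec:ex} contains two examples.

\section{Fast-Slow Second-Order Systems with Small Mass}\label{sec:main}

\subsection{Notation, Formulation, and Results}\label{sec:res}
We write $B_R$ for a closed Euclidean ball of radius $R$ about the origin, $|\xi|_A^2=\xi\cdot A\xi$, and $\langle y\rangle=(1+|y|^2)^{1/2}$. Points of $E=\R^d\times\R^l$ are denoted by $z=(p,y)$. Let $\M(E)$ be the space of measures $\rho(ds,dz)=ds\,\rho_s(dz)$ on $\R_+\times E$ in which each $\rho_s$ is a probability measure, with the topology of weak convergence on every $[0,T]\times E$. Define $\M(\R^l)$ likewise. Through the map $t\mapsto\mu([0,t]\times\cdot)$, it is the space $\C_\uparrow(\R_+,\mathcal M(\R^l))$ of \cite{NY,Puh16}.

The coefficients of \eqref{eq:sys} are Borel and locally bounded, and $\Sigma^\eps=\sigma^\eps(\sigma^\eps)^\top$. For each $\eps$ we are given a weak solution on $\R_+$, defined on a filtered space $(\Omega^\eps,(\F^\eps_t),\PP^\eps)$. It need not be unique. Put $p^\eps=\dot X^\eps$ and
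\[
\rho^\eps(ds,dz)=ds\,\delta_{(p^\eps_s,Y^\eps_s)}(dz),\qquad \mu^\eps(ds,dy)=ds\,\delta_{Y^\eps_s}(dy).
\]

\begin{deff}
Random elements $Z^\eps$ of a metric space obey the LDP with rate function $\I$ if the level sets $\{\I\le M\}$ are compact and, for all open $O$ and closed $A$,
\[
\liminf_{\eps\to0}\eps\log\PP^\eps(Z^\eps\in O)\ge-\inf_O\I,\qquad
\limsup_{\eps\to0}\eps\log\PP^\eps(Z^\eps\in A)\le-\inf_A\I.
\]
\end{deff}

\begin{asp}\label{asp:1}
The functions $F^\eps,\lambda^\eps,b^\eps,\Sigma^\eps$ converge uniformly on bounded sets to functions $F,\lambda,b,\Sigma$. For all $T,L>0$,
\begin{gather}
\limsup_{\eps\to0}\ \sup_{s\le T,\,|x|\le L,\,y\in\R^l}\big(|F^\eps_s|+\|\lambda^\eps_s\|+\|\Sigma^\eps_s\|\big)(x,y)<\infty,\label{eq:bdd}\\
\lim_{R\to\infty}\limsup_{\eps\to0}\ \sup_{s\le T,\,|x|\le L,\,|y|\ge R}\frac{y\cdot b^\eps_s(x,y)}{|y|}=-\infty.\label{eq:stab}
\end{gather}
There is $\kappa_0>0$ such that $\xi\cdot\lambda^\eps\xi\ge\kappa_0|\xi|^2$ everywhere for small $\eps$. For each $T$ there is $C_T>0$ such that one of the following holds on $[0,T]\times\R^d\times\R^l$ for small $\eps$:
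\begin{equation}\label{eq:growth}
|F^\eps|\le C_T(1+|x|),\qquad\text{or}\qquad \lambda^\eps\text{ is scalar and }x\cdot F^\eps\le C_T(1+|x|^2)\lambda^\eps .
\end{equation}
\end{asp}

\begin{asp}\label{asp:2}
For all $T,L>0$, the following hold on $[0,T]\times B_L\times\R^l$.
\begin{itemize}
\item[(a)] $|F_s(x,y)-F_s(x',y)|+\|\lambda_s(x,y)-\lambda_s(x',y)\|\le\omega(|x-x'|)$, where $\omega$ is continuous and increasing, $\omega(0)=0$, and $\int_0^1dr/\omega(r)=\infty$.
\item[(b)] $\Sigma$ is uniformly positive definite and uniformly Lipschitz in $y$. For each $(s,y)$, the functions $b$, $\Sigma$, and a bounded Borel version of $\di_y\Sigma$ are continuous in $x$.
\item[(c)] $|b|\le C(1+|y|^\alpha)$ and $y\cdot b\le C-c|y|^{1+\alpha}$ for some $\alpha,c,C>0$.
\end{itemize}
\end{asp}

\begin{asp}\label{asp:3}
The family $x^\eps_0$ obeys the LDP with a rate function $\I_0$. Moreover, $\lim_{N\to\infty}\limsup_{\eps\to0}\eps\log\PP^\eps(|y_0^\eps|>N)=-\infty$, and
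\begin{equation}\label{eq:vel}
\lim_{\eps\to0}\eps\log\PP^\eps(m_\eps|x^\eps_1|>\delta)=-\infty\quad\text{for every }\delta>0.
\end{equation}
\end{asp}

\begin{rem}\label{rem:hyp}
The hypotheses of \cite[Theorem 2.1]{NY} need a correction. They ask that $b^\eps$ be bounded in $y$ uniformly in $\eps$, and also that its limit be linearly dissipative. These two conditions are incompatible. We drop the first and use \eqref{eq:stab}, the stability condition of \cite{Puh16}. After this correction, and with the bound on $\eps|x_1^\eps|$ in \cite{NY} read as a deterministic one, those hypotheses imply ours with $\omega(r)=Cr$ and $\alpha=1$.

It would not suffice to require a negative limit in \eqref{eq:stab}, as \cite{NY} does. Take $l=1$, $\sigma^\eps=1$, $y^\eps_0=0$, and let $b^\eps(y)=-y$ for $|y|\le\eps^{-1/4}$ and $b^\eps(y)=-y/|y|$ otherwise. The law under which $(Y^\eps_{\eps t})_{t\le1/\eps}$ is a Brownian motion with unit drift has relative entropy at most $2/\eps+O(\eps^{-3/4})$. By \eqref{eq:entineq} below, for each $R$ and small $\eps$, the event $\mu^\eps([0,1]\times\{|y|\ge R\})\ge1/2$ has probability at least $e^{-3/\eps}$. This excludes an LDP with compact level sets.
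\end{rem}

\para{Rate function.}
Put
\[
V_{s,x}(p,y)=F_s(x,y)-\lambda_s(x,y)p,\qquad \LL_{s,x}h=b_s(x,y)\cdot\nabla_yh+\tfrac12\tr\big(\Sigma_s(x,y)\nabla_{yy}h\big),
\]
and define $V^\eps$ and $\LL^\eps$ likewise. We omit $(s,x)$ when it is clear. Let $\tau=\theta/(1+\theta)$, with $\tau=1$ if $\theta=\infty$. Let $\T_\theta$ be the linear space of pairs
\begin{equation}\label{eq:test}
(g,h)=\big(g_0(p)+(1-\tau)f(p,y),\ h_0(y)+\tau f(p,y)\big),
\end{equation}
where $g_0\in\C_c^\infty(\R^d)$, $h_0\in\C_c^\infty(\R^l)$, and $f\in\C^\infty_c(E)$. For a probability measure $\pi$ on $E$, define
\begin{equation}\label{eq:J}
J^\theta_{s,x}(\pi)=\sup_{(g,h)\in\T_\theta}\Big\{-\int_E\Big(V_{s,x}\cdot\nabla_pg+\LL_{s,x}h+\frac12|\nabla_yh|^2_{\Sigma_s(x,y)}\Big)d\pi\Big\}.
\end{equation}
Countably many pairs suffice, so $J^\theta$ is Borel in $(s,x,\pi)$. Set
\[
\I^\theta(\varphi,\rho)=\I_0(\varphi_0)+\int_0^\infty J^\theta_{s,\varphi_s}(\rho_s)\,ds
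\]
if $\varphi$ is absolutely continuous and $\dot\varphi_s=\int p\,d\rho_s$ for a.e.\ $s$. Otherwise set $\I^\theta(\varphi,\rho)=\infty$.

\begin{thm}\label{thm:main}
Under \eqref{eq:mass} and Assumptions \ref{asp:1}--\ref{asp:3}, the family $(X^\eps,\rho^\eps)$ obeys the LDP in $\C(\R_+,\R^d)\times\M(E)$ with rate function $\I^\theta$.
\end{thm}

For $v\in\R^d$ and a probability measure $\nu$ on $\R^l$, let
\[
\Lambda^\theta_{s,x}(v,\nu)=\inf\Big\{J^\theta_{s,x}(\pi):\ \pi\text{ has $y$-marginal }\nu,\ \int p\,d\pi=v\Big\}.
\]

\begin{cor}\label{cor}
Under the same hypotheses, $(X^\eps,\mu^\eps)$ and $X^\eps$ obey the LDP. The respective rate functions are
\[
\I_0(\varphi_0)+\int_0^\infty\Lambda^\theta_{s,\varphi_s}(\dot\varphi_s,\mu_s)\,ds
\quad\text{and}\quad
\I_0(\varphi_0)+\int_0^\infty\inf_\nu\Lambda^\theta_{s,\varphi_s}(\dot\varphi_s,\nu)\,ds
\]
for absolutely continuous $\varphi$, and $\infty$ otherwise. If $\theta=0$, the first is the rate function of {\rm\cite[Theorem 2.1]{NY}}.
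\end{cor}

\subsubsection{Representations of the Rate Function in the Three Regimes}\label{sec:rep}
Fix $(s,x)$, and let $\nu$ be the $y$-marginal of $\pi$. The Donsker--Varadhan functional \cite{DV} of the frozen environment is
\[
\JJ(\nu)=\sup_{h\in\C_c^\infty(\R^l)}\Big\{-\int\big(\LL h+\tfrac12|\nabla h|^2_\Sigma\big)d\nu\Big\}.
\]
The following formulas are justified in Section \ref{sec:compl}.

If $\theta=0$, then $J^0(\pi)=\JJ(\nu)$ when $p=\lambda^{-1}F$ holds $\pi$-a.s., and $J^0(\pi)=\infty$ otherwise. Hence
\begin{equation}\label{eq:L0}
\Lambda^0(v,\nu)=\JJ(\nu)\ \text{ if }v=\int\lambda^{-1}F\,d\nu,\qquad\Lambda^0(v,\nu)=\infty\ \text{ otherwise}.
\end{equation}

If $0<\theta<\infty$, then $J^\theta(\pi)$ is the least value of $\frac12\int|u|^2_{\Sigma^{-1}}d\pi$ over the functions $u(p,y)$ for which $\pi$ is stationary, in the sense of \eqref{eq:stat} below, for the system
\[
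\theta\,dp=(F-\lambda p)dt,\qquad dY=(b+u)dt+\Sigma^{1/2}dW .
\]

If $\theta=\infty$, write $\pi(dp,dy)=\bar\pi(dp)\nu_p(dy)$. Then
\begin{equation}\label{eq:Jinf}
J^\infty(\pi)=\int\JJ(\nu_p)\,\bar\pi(dp)\quad\text{if }\int V\cdot\nabla g_0\,d\pi=0\text{ for all }g_0\in\C_c^\infty(\R^d),
\end{equation}
and $J^\infty(\pi)=\infty$ otherwise. The environment may thus have a different law at each value of the velocity.

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{A Road Map}
It suffices to argue along an arbitrary sequence $\eps\to0$. Until Section \ref{sec:compl} we work on a fixed interval $[0,T]$, and $\I_T$ denotes $\I^\theta$ with $\R_+$ replaced by $[0,T]$. Paths carry the uniform metric and measures the bounded Lipschitz metric. We write $\mathbb B_\eta(\varphi,\rho)$ for an open ball in the sum of the two metrics. Constants $C,c>0$ do not depend on $\eps$ and may change from line to line. We often drop the superscript $\eps$ from $X,p,Y,\PP$.

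Section \ref{sec:tight} proves exponential tightness, together with an estimate that replaces continuity of the coefficients in $(s,y)$. Section \ref{sec:char} describes the measures of finite cost. Section \ref{sec:up} proves the upper bound for small balls. Section \ref{sec:approx} approximates a measure of finite cost by regular ones, and Section \ref{sec:low} uses these to prove the lower bound.

\subsubsection{Exponential Tightness}\label{sec:tight}
By Assumption \ref{asp:3}, there are numbers $\delta_\eps\to0$ such that the $\F_0$-measurable events $\Omega_N=\{|x^\eps_0|\le N,\ |y_0^\eps|\le N,\ m_\eps|x_1^\eps|\le\delta_\eps\}$ satisfy
\begin{equation}\label{eq:ON}
\lim_{N\to\infty}\limsup_{\eps\to0}\eps\log\PP(\Omega_N^c)=-\infty .
\end{equation}

\begin{lm}\label{lm:apriori}
Write $p=p^0+p^1$, where $m_\eps\dot p^1_t=V^\eps_{t,X_t}(p^1_t,Y_t)$ and $p^1_0=0$. For each $N$ there are $L$ and $C_N$ such that, for small $\eps$, a.s.\ on $\Omega_N$,
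\[
\sup_{t\le T}|X_t|\le L,\qquad\sup_{t\le T}|p^1_t|\le C_N,\qquad\int_0^T|p^0_t|dt\le\delta_\eps/\kappa_0 .
\]
\end{lm}

\begin{proof}
Let $F_r$ and $\lambda_r$ denote $F^\eps$ and $\lambda^\eps$ along the solution. Let $U(t,r)$ solve $m_\eps\partial_tU=-\lambda_tU$ with $U(r,r)=I$. Then $\|U(t,r)\|\le e^{-\kappa_0(t-r)/m_\eps}$, and
\begin{equation}\label{eq:voc}
p^0_t=U(t,0)x_1^\eps,\qquad p^1_t=\frac1{m_\eps}\int_0^tU(t,r)F_r\,dr .
\end{equation}
This gives the bound on $p^0$, and $|p^1_t|\le\kappa_0^{-1}\sup_{r\le t}|F_r|$. By \eqref{eq:bdd}, it remains to bound $X$. In the first case of \eqref{eq:growth}, this follows from Gronwall's inequality.

In the second case, put $\bar X_t=x_0^\eps+\int_0^tp^1_rdr$, so that $|X-\bar X|\le\delta_\eps/\kappa_0$. Take $L>N$, and consider times before $|X|$ reaches $L$. Then $|\bar X_t-X_r|\le C_L(t-r)+\delta_\eps/\kappa_0$ for $r\le t$. Since $U>0$ and $m_\eps^{-1}\int_0^tU(t,r)\lambda_rdr\le1$,
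\[
\bar X_t\cdot p^1_t=\frac1{m_\eps}\int_0^tU(t,r)\big[X_r\cdot F_r+(\bar X_t-X_r)\cdot F_r\big]dr\le C_T\big(1+\sup_{r\le t}|X_r|^2\big)+C'_L(m_\eps+\delta_\eps).
\]
The last term is at most $1$ for small $\eps$. Gronwall's inequality then bounds $|X|$ by a constant independent of $L$. Choose $L$ larger than this constant.
\end{proof}

Let $\K(R,\gamma)$ be the family of compact sets $K\subset[0,T]\times B_R$ with $\Leb(([0,T]\times B_R)\setminus K)\le\gamma$. We write $K^c$ for the complement of $K$ in $[0,T]\times\R^l$.

\begin{lm}\label{lm:occ}
For all $N,M,\delta>0$ there are $R,\gamma>0$ such that, for every $K\in\K(R,\gamma)$,
\[
\limsup_{\eps\to0}\eps\log\PP\big(\Omega_N\cap\{\mu^\eps(K^c)>\delta\}\big)\le-M .
\]
\end{lm}

\begin{proof}
We work on $\Omega_N$, where $|X|\le L$. Let $h=\langle y\rangle$. By Assumption \ref{asp:1}, for large $R$ and small $\eps$,
\[
\LL^\eps h+\tfrac12|\nabla h|^2_{\Sigma^\eps}\le C-a_R\1_{\{|y|>R\}},
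\]
where $a_R\to\infty$ and $C$ does not depend on $R$. The stochastic exponential of $\eps^{-1/2}\int\nabla h\cdot\sigma^\eps dW$ has mean at most one. It\^o's formula therefore gives
\[
\E\Big[\1_{\Omega_N}\exp\big\{\eps^{-1}\big(a_R\,\mu^\eps([0,T]\times B_R^c)-CT\big)\big\}\Big]\le e^{1+N}.
\]
We fix $R$ with $a_R\delta/2\ge M+CT$. By Chebyshev's inequality, it remains to treat the event $\mu^\eps(A)>\delta/2$, where $A=([0,T]\times B_R)\setminus K$.

We use Krylov's estimate \cite[Section 2.2]{Kry}. Suppose that, up to a stopping time $\zeta$, an It\^o process $Z$ in $\R^l$ stays in a fixed ball and has bounded drift and a bounded, uniformly positive definite diffusion matrix. Then $\E\int_0^\zeta\1_{A'}(t,Z_t)dt\le C\Leb(A')^{1/(l+1)}$ for Borel $A'$, where $C$ depends only on $l$, the ball, and the bounds.

For small $\eps$, the process $(Y_{\eps t})_{t\le T/\eps}$ has these properties while it is in $B_{R+1}$. Consider its successive passages from $B_R$ to $\partial B_{R+1}$. There is $t_0>0$ such that, given the past, each passage is completed within time $t_0$ with probability at most $1/2$. So the number of passages in a unit time interval has bounded conditional mean. Put $A_k=\{(t,y):k\le t<k+1,\ (\eps t,y)\in A\}$ and $\xi_k=\int\1_{A_k}(t,Y_{\eps t})dt$. Applying Krylov's estimate conditionally to each passage, we get
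\[
\E[\xi_k\mid\F_{\eps k}]\le C\Leb(A_k)^{1/(l+1)}\quad\text{on }\Omega_N .
\]
For $a>0$ we have $e^{a\xi_k}\le1+e^a\xi_k$, because $0\le\xi_k\le1$. There are $\lceil T/\eps\rceil$ indices $k$, and $\sum_k\Leb(A_k)\le\gamma/\eps$. Successive conditioning and H\"older's inequality give
\[
\E\big[\1_{\Omega_N}e^{a\mu^\eps(A)/\eps}\big]\le\exp\big\{Ce^a\gamma^{1/(l+1)}/\eps\big\}.
\]
Choose $a=2(M+1)/\delta$, and then $\gamma$ with $Ce^a\gamma^{1/(l+1)}\le1$.
\end{proof}

The pairs $(\psi,\rho)$ in which $\psi$ is $C_N$-Lipschitz, $|\psi_0|\le N$, and $\rho$ is carried by $[0,T]\times B_{C_N}\times B_R$ form a compact set. On $\Omega_N\cap\{\mu^\eps([0,T]\times B_R^c)\le\delta\}$, the pair $(X^\eps,\rho^\eps)$ is within $2\delta+2\delta_\eps/\kappa_0$ of this set. For a sequence of laws on a Polish space, such concentration on arbitrarily small neighborhoods of compact sets implies exponential tightness \cite[Chapter 3]{FK}. Hence $(X^\eps,\rho^\eps)$ is exponentially tight.

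Call a Borel function $\Phi(s,y,\xi)$ a \emph{Carath\'eodory function} if it is continuous in the finite-dimensional variable $\xi$; usually $\xi=(x,p)\in B_L\times\R^d$. The Scorza-Dragoni and Tietze theorems give the following fact, which we shall combine with Lemma \ref{lm:occ}.
\begin{itemize}
\item[(SD)] For all $R,\gamma>0$ there are $K\in\K(R,\gamma)$ and a continuous $\Phi'$ such that $\Phi'=\Phi$ whenever $(s,y)\in K$, and $\sup|\Phi'|\le\sup|\Phi|$.
\end{itemize}
For a function $\Phi(s,x,z)$ we write $\Phi[\psi,\rho]=\int_{[0,T]\times E}\Phi(s,\psi_s,z)\rho(ds,dz)$. This functional is continuous if $\Phi$ is bounded and continuous.

\subsubsection{Characterization of the Rate Function}\label{sec:char}
Let $\T_\theta^T$ be the space of pairs \eqref{eq:test} in which $g_0,h_0,f$ are smooth, compactly supported functions of $s\in[0,T]$ as well. For such a pair put
\[
\Phi^{g,h}(s,x,z)=-\big(V_{s,x}\cdot\nabla_pg+\LL_{s,x}h+\tfrac12|\nabla_yh|^2_{\Sigma_s(x,y)}\big).
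\]
For $|x|\le L$ this is a bounded Carath\'eodory function.

\begin{lm}\label{lm:riesz}
{\rm(a)} $J^\theta_{s,x}(\pi)$ is the minimum of $\frac12\int|u|^2_{\Sigma^{-1}}d\pi$ over the functions $u\in L^2(\pi;\R^l)$ such that
\begin{equation}\label{eq:stat}
\int\big(V_{s,x}\cdot\nabla_pg+\LL_{s,x}h+u\cdot\nabla_yh\big)d\pi=0\quad\text{for all }(g,h)\in\T_\theta ,
\end{equation}
with $\min\emptyset=\infty$.

{\rm(b)} For all $(\varphi,\rho)$, we have $\int_0^TJ^\theta_{s,\varphi_s}(\rho_s)ds=\sup_{\T^T_\theta}\Phi^{g,h}[\varphi,\rho]$. If this number is finite, it equals $\frac12\int|u|^2_{\Sigma^{-1}}d\rho$ for a Borel function $u$ such that $(\rho_s,u_s)$ satisfies \eqref{eq:stat} at $(s,\varphi_s)$ for a.e.\ $s$. If $\theta=0$, then $u$ can be taken independent of $p$.
\end{lm}

\begin{proof}
Let $a$ be the supremum in (b). Clearly $a\le\int_0^TJ^\theta ds$. Suppose that $a<\infty$. Optimizing over multiples of $(g,h)$ gives
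\[
\Big|\int(V\cdot\nabla_pg+\LL h)d\rho\Big|^2\le2a\int|\nabla_yh|^2_\Sigma d\rho .
\]
By the Riesz theorem, the integral on the left equals $-\int u\cdot\nabla_yh\,d\rho$ for some $u$ in the $L^2(\rho)$-closure of the functions $\Sigma\nabla_yh$, with $\frac12\int|u|^2_{\Sigma^{-1}}d\rho\le a$. For $\theta=0$ these functions do not depend on $p$. Taking products of functions of $s$ with a countable dense family in $\T_\theta$, we obtain \eqref{eq:stat} for a.e.\ $s$. By \eqref{eq:stat} and completion of the square,
\[
J^\theta_{s,\varphi_s}(\rho_s)=\sup_{\T_\theta}\int\big(u_s\cdot\nabla_yh-\tfrac12|\nabla_yh|^2_\Sigma\big)d\rho_s\le\frac12\int|u_s|^2_{\Sigma^{-1}}d\rho_s .
\]
Integration in $s$ proves (b). The same argument without the time variable proves (a).
\end{proof}

We say that $\ell\in L^2(\pi;\R^l)$ is the \emph{score} of $\pi$ if $\nabla_y\pi=\ell\pi$ in the sense of distributions. The next lemma is the main analytic estimate. Its case $\vartheta=0$ is essentially that of \cite{BKR}.

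\begin{lm}\label{lm:fisher}
Let $\Sigma(y)$ be bounded, Lipschitz, and uniformly positive definite. Let $V=F(y)-\lambda(y)p$ with $F,\lambda$ bounded and Borel, and let $\vartheta\ge0$. Suppose that $p$ is bounded under the probability measure $\pi$, that $\beta\in L^2(\pi;\R^l)$, and that
\begin{equation}\label{eq:FP}
\int\big(\vartheta V\cdot\nabla_pf+\beta\cdot\nabla_yf+\tfrac12\tr(\Sigma\nabla_{yy}f)\big)d\pi=0\quad\text{for all }f\in\C_c^\infty(E).
\end{equation}
Then the $y$-marginal of $\pi$ has a density, and $\pi$ has a score with
\[
\|\ell\|^2_{L^2(\pi)}\le C\big(1+\vartheta+\|\beta\|^2_{L^2(\pi)}\big).
\]
Here $C$ depends only on $d$, $l$, $\sup\|\lambda\|$, and the ellipticity and Lipschitz constants of $\Sigma$.
\end{lm}

\begin{proof}
Let $Z=(P,Y)$ have law $\pi$, and let $(\Gamma_1,\Gamma_2)$ be an independent standard Gaussian vector. For $a,\delta>0$, let $r$ be the density of $Z'=(P',Y')=(P+a\Gamma_1,Y+\delta\Gamma_2)$. It is smooth, positive, and bounded, and
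\[
\ell_1:=\nabla_p\log r(Z')=-a^{-1}\E[\Gamma_1|Z'],\qquad\ell_2:=\nabla_y\log r(Z')=-\delta^{-1}\E[\Gamma_2|Z'].
\]
Convolving \eqref{eq:FP} with the Gaussian kernel gives $\di(rj)=0$, where
\[
j(Z')=\E\Big[\Big(\vartheta V(Z),\ \beta(Z)+\frac1{2\delta}\Sigma(Y)\Gamma_2\Big)\Big|Z'\Big]\in L^2 .
\]
Test this equation with $\chi(z/R)\log(r+\gamma)$, where $\chi$ is a smooth cutoff. Let $R\to\infty$, using $rj\in L^1$. Then let $\gamma\to0$, using $|j||\nabla r|\in L^1$. We get $\E[j(Z')\cdot(\ell_1,\ell_2)]=0$. Since $\E[\ell_2\cdot\Sigma(Y')\Gamma_2]=-\delta\,\E|\ell_2|^2_{\Sigma(Y')}$, this reads
\begin{equation}\label{eq:entropy}
\frac12\E|\ell_2|^2_{\Sigma(Y')}=\vartheta\,\E[V(Z)\cdot\ell_1]+\E[\beta(Z)\cdot\ell_2]+\frac1{2\delta}\E\big[\ell_2\cdot(\Sigma(Y)-\Sigma(Y'))\Gamma_2\big].
\end{equation}
The last two terms add up to at most $(\|\beta\|_2+C)\|\ell_2\|_2$. We claim that, for every $a>0$,
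\begin{equation}\label{eq:l2}
\limsup_{\delta\to0}\|\ell_2\|_2^2\le C(1+\vartheta+\|\beta\|_2^2)=:C_*^2 .
\end{equation}
Granting this, let $\delta\to0$ and then $a\to0$ in $\E\di_y\psi(Z')=-\E[\psi(Z')\cdot\ell_2]$, where $\psi\in\C_c^\infty(E;\R^l)$. We obtain
\begin{equation}\label{eq:dual}
\Big|\int\di_y\psi\,d\pi\Big|\le C_*\|\psi\|_{L^2(\pi)},
\end{equation}
and the Riesz theorem gives the score.

For $\vartheta=0$, the claim follows at once from \eqref{eq:entropy}. In general, let $\nu$ be the $y$-marginal of $\pi$. Then $\delta_0\otimes\nu$ satisfies \eqref{eq:FP} with $\vartheta=0$ and drift $\E[\beta(Z)|Y=y]$. By the case just proved, $\nabla\nu$ is a finite measure, so $\nu$ has a density. Continuity of translations in $L^1_{\rm loc}$ now shows that $(F,\lambda)(Y')\to(F,\lambda)(Y)$ in probability as $\delta\to0$. Hence $\limsup_{\delta\to0}\|V(Z)-V(Z')\|_2\le Ca$. Also $\|\ell_1\|_2\le\sqrt d/a$, and integration by parts in $p$ gives $\E[V(Z')\cdot\ell_1]=\E\tr\lambda(Y')\le C$. Thus $\limsup_{\delta\to0}\E[V(Z)\cdot\ell_1]\le C$ with $C$ independent of $a$, and \eqref{eq:l2} follows.
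\end{proof}

\begin{lm}\label{lm:struct}
Let $(\pi,u)$ satisfy \eqref{eq:stat} at a point $(s,x)\in[0,T]\times B_L$, with $u\in L^2(\pi)$. Let $\nu$ be the $y$-marginal of $\pi$. The following hold with $C$ depending only on $T$, $L$, $\theta$, and the coefficients.
\begin{itemize}
\item[\rm(a)] $|p|\le C$ holds $\pi$-a.s., and $\int|y|^{2\alpha}d\pi\le C(1+\|u\|_2^2)$.
\item[\rm(b)] $\nu$ has a density, and a score with $\|\ell\|^2_2\le C(1+\|u\|_2^2)$.
\item[\rm(c)] If $\theta>0$, then $\pi$ has a score with the same bound.
\item[\rm(d)] If $\theta=0$, then $p=\lambda^{-1}F$ holds $\pi$-a.s.
\end{itemize}
\end{lm}

\begin{proof}
(a) We have $V\cdot p<0$ for $|p|>R_0:=\sup_y|F|/\kappa_0$. Let $R>R_0+1$. Take a radial nonincreasing $g_0$ that is constant on $B_{R_0+1}$ and has negative radial derivative for $R_0+1<|p|<R$. Then $V\cdot\nabla g_0$ is nonnegative, is positive on this annulus, and has integral zero. So $|p|\le R_0+1$ a.s.

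Next let $\Psi=\langle y\rangle^{1+\alpha}$. Assumption \ref{asp:2}(c) gives $\LL\Psi+u\cdot\nabla\Psi\le C(1+|u|^2)-c|y|^{2\alpha}$. Take $h_0=\phi_n(\Psi)$, where $\phi_n$ is smooth and concave, vanishes for large arguments, and satisfies $0\le\phi_n'\le1$ and $\phi_n'\to1$. Then \eqref{eq:stat} gives $c\int\phi_n'(\Psi)|y|^{2\alpha}d\pi\le C(1+\|u\|_2^2)$. Apply Fatou's lemma.

(b), (c) By (a), $\beta=b+u$ satisfies $\|\beta\|_2^2\le C(1+\|u\|^2_2)$. For (b), apply Lemma \ref{lm:fisher} to $\delta_0\otimes\nu$ with $\vartheta=0$ and the conditional mean of $\beta$ given $y$. For (c), apply it to $\pi$ with $\vartheta=(1-\tau)/\tau$.

(d) Here $\int V\cdot\nabla_pf\,d\pi=0$ for all $f\in\C_c^\infty(E)$. Since $p$ is bounded, for $\nu$-a.e.\ $y$ the conditional law $\pi_y$ satisfies $\int V\cdot\nabla g\,d\pi_y=0$ for every quadratic polynomial $g$. With $G=\lambda^{-1}F$, the choice $g=|p-G(y)|^2$ gives $\int(p-G)\cdot\lambda(p-G)\,d\pi_y=0$.
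\end{proof}

\para{Densities and currents.}
Suppose that $p$ is bounded under $\pi$, that $\pi$ has a score $\ell$, and that its $y$-marginal has a density. Mollifying $\Sigma$ and integrating by parts, we get
\begin{equation}\label{eq:ibp}
\int\LL h\,d\pi=\int\big(b-\tfrac12\di_y\Sigma-\tfrac12\Sigma\ell\big)\cdot\nabla_yh\,d\pi .
\end{equation}
Call a pair of vector fields $(v,w)$ \emph{balanced} for $\pi$ if
\begin{equation}\label{eq:bal}
\int(v\cdot\nabla_pg+w\cdot\nabla_yh)\,d\pi=0\quad\text{for all }(g,h)\in\T_\theta .
\end{equation}
By \eqref{eq:ibp}, equation \eqref{eq:stat} holds if and only if $(V,w)$ is balanced, where
\begin{equation}\label{eq:uw}
u=w+\tfrac12\Sigma\ell+\tfrac12\di_y\Sigma-b .
\end{equation}
The advantage of \eqref{eq:bal} is that it contains neither $b$ nor $\Sigma$. These enter only the cost
\[
\Theta_{s,x}(y,w,\ell)=\tfrac12\big|w+\tfrac12\Sigma\ell+\tfrac12\di_y\Sigma-b\big|^2_{\Sigma^{-1}},
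\]
in which the coefficients are evaluated at $(s,x,y)$.

Now let $\I_T(\varphi,\rho)<\infty$, and take $u$ from Lemma \ref{lm:riesz}(b). By Lemma \ref{lm:struct}, $p$ is bounded under $\rho$, $|y|^\alpha\in L^2(\rho)$, and the $(s,y)$-marginal $\mu$ of $\rho$ has a density. If $\theta>0$, let $\ell_s$ be the score of $\rho_s$. If $\theta=0$, let $\ell_s$ be the score of $\mu_s$. Integrating \eqref{eq:dual} in $s$ and using the Riesz theorem gives a jointly measurable version $\ell\in L^2(\rho)$. Define $w\in L^2(\rho)$ by \eqref{eq:uw} at $x=\varphi_s$. If $\theta>0$, then $(V_{s,\varphi_s},w_s)$ is balanced for $\rho_s$ for a.e.\ $s$. If $\theta=0$, then $V_{s,\varphi_s}=0$ holds $\rho$-a.e., $w$ does not depend on $p$, and $\di(w_s\mu_s)=0$ for a.e.\ $s$.

For $L\ge\sup|\varphi|$ and $a>0$, put
\[
\Theta^a_s=\sup\{\Theta_{s,x}:\ |x|\le L,\ |x-\varphi_s|\le a\}.
\]
This is a Carath\'eodory function with $\xi=(w,\ell)$, and $\Theta^a_s\le C(1+|w|^2+|\ell|^2+|y|^{2\alpha})$. By Assumption \ref{asp:2}(b) and dominated convergence,
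\begin{equation}\label{eq:a0}
\I_T(\varphi,\rho)=\I_0(\varphi_0)+\lim_{a\to0}\int\Theta^a_s(y,w,\ell)\,d\rho .
\end{equation}

\subsubsection{The Upper Bound}\label{sec:up}
Let $\tau_\eps=m_\eps/(m_\eps+\eps)$, so that $\tau_\eps\to\tau$. Let $(g^\eps,h^\eps)$ be the pair \eqref{eq:test} with $\tau_\eps$ in place of $\tau$, and put $H^\eps=m_\eps g_0+\eps h^\eps$. Since $\eps\tau_\eps=m_\eps(1-\tau_\eps)$,
\begin{equation}\label{eq:H}
\nabla_pH^\eps=m_\eps\nabla_pg^\eps,\qquad\nabla_yH^\eps=\eps\nabla_yh^\eps,\qquad|H^\eps|+|\partial_sH^\eps|\le C(m_\eps+\eps).
\end{equation}

\begin{prop}\label{prop:up}
For every $(\varphi,\rho)$,
\[
\lim_{\eta\to0}\limsup_{\eps\to0}\eps\log\PP\big((X^\eps,\rho^\eps)\in\mathbb B_\eta(\varphi,\rho)\big)\le-\I_T(\varphi,\rho).
\]
\end{prop}

\begin{proof}
Denote the left side by $-a$, and assume $a<\infty$. Fix $M>a$. By \eqref{eq:ON}, choose $N$ with $\limsup\eps\log\PP(\Omega_N^c)\le-M$. Take $L\ge\sup|\varphi|$ as in Lemma \ref{lm:apriori}. Fix $(g,h)\in\T^T_\theta$ and $\delta>0$. Take $R,\gamma$ from Lemma \ref{lm:occ}, and then $K,\Phi'$ from (SD) for $\Phi=\Phi^{g,h}$. For every $\eta>0$, the events
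\[
D^\eps_\eta=\Omega_N\cap\{\mu^\eps(K^c)\le\delta\}\cap\{(X^\eps,\rho^\eps)\in\mathbb B_\eta(\varphi,\rho)\}
\]
satisfy $\limsup\eps\log\PP(D_\eta^\eps)\ge-a$. In particular, $(\varphi,\rho)$ is a limit of values taken by $(X^\eps,\rho^\eps)$ on these events, with $\eps,\eta\to0$. As $K^c$ is open, the $(s,y)$-marginal $\mu$ of $\rho$ satisfies $\mu(K^c)\le\delta$. Let $\chi$ be the projection of $\R^d$ onto $B_{C_N}$. On $\Omega_N$ we have $\int|p-\chi(p)|d\rho^\eps\le\delta_\eps/\kappa_0$. Passing to the limit, we find that $\rho$ is carried by $\{|p|\le C_N\}$ and that $\varphi_t=\varphi_0+\int_0^t\int p\,d\rho_s\,ds$.

Put $\Phi^\eps=-(V^\eps\cdot\nabla_pg^\eps+\LL^\eps h^\eps+\frac12|\nabla_yh^\eps|^2_{\Sigma^\eps})$. It\^o's formula for $H^\eps(t,p_t,Y_t)$ and \eqref{eq:H} give
\begin{equation}\label{eq:mart}
\frac1\eps\big(\Phi^\eps[X^\eps,\rho^\eps]+O(m_\eps+\eps)\big)=\frac1{\sqrt\eps}\int_0^T\nabla_yh^\eps\cdot\sigma^\eps dW-\frac1{2\eps}\int_0^T|\nabla_yh^\eps|^2_{\Sigma^\eps}dt ,
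\end{equation}
with a deterministic bound on the error term. The exponential of the right side has conditional mean at most one given $\F_0$.

For $|x|\le L$, the functions $\Phi^\eps$ are uniformly bounded, and they converge to $\Phi$ uniformly on $\{|y|\le R\}$. Comparing with the continuous functional $\Phi'[\cdot,\cdot]$, we get $\Phi^\eps[X^\eps,\rho^\eps]\ge\Phi[\varphi,\rho]-C\delta$ on $D^\eps_\eta$ for small $\eta$ and $\eps$. Here $C$ does not depend on $\delta$. By \eqref{eq:mart},
\[
\PP(D^\eps_\eta)\le\PP(|x_0^\eps-\varphi_0|\le\eta)\exp\big\{-\eps^{-1}\big(\Phi[\varphi,\rho]-C\delta-o(1)\big)\big\}.
\]
Let $\eps$, $\eta$, and $\delta$ tend to zero in this order. We get $a\ge\I_0(\varphi_0)+\Phi^{g,h}[\varphi,\rho]$, and Lemma \ref{lm:riesz}(b) completes the proof.
\end{proof}

\subsubsection{Approximation by Regular Profiles}\label{sec:approx}

\begin{deff}\label{def:prof}
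For $\theta>0$, a \emph{regular profile} is a triple of Borel functions $(r,v,w)$ on $[0,T]\times E$ with two properties.
\begin{itemize}
\item[(i)] Each $r_s$ is a smooth positive probability density, and $(v_s,w_s)$ is balanced for $r_s(z)dz$.
\item[(ii)] The functions $v_s$, $w_s$, and $\nabla\log r_s(z)+z$ are smooth in $z$ and vanish outside a fixed ball. They and their first derivatives are bounded uniformly in $s$.
\end{itemize}
The measure of the profile is $ds\,r_s(z)dz$.

For $\theta=0$, a regular profile consists of $v=0$, a function $G\in\C_c^\infty([0,T]\times\R^l;\R^d)$, positive probability densities $r_s(y)$, and fields $w_s(y)$. We require $\di(w_sr_s)=0$, and (ii) with $y$ in place of $z$. The measure of the profile is $ds\,\delta_{G(s,y)}(dp)\,r_s(y)dy$.

In both cases the score of the profile is $\nabla_y\log r$.
\end{deff}

\begin{lm}\label{lm:approx}
Let $\I_T(\varphi,\rho)<\infty$, and let $w,\ell$ be as in \eqref{eq:a0}. There are regular profiles, with fields $v^n,w^n$, scores $\ell^n$, and measures $\rho^n\to\rho$, such that
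\begin{gather}
\int_0^T\Big|\int p\,d\rho^n_s-\dot\varphi_s\Big|ds+\int|V_{s,\varphi_s}-v^n|\,d\rho^n\to0,\label{eq:ap1}\\
\int\Theta^a_s(y,w^n,\ell^n)\,d\rho^n\to\int\Theta^a_s(y,w,\ell)\,d\rho\quad\text{for every }a>0.\label{eq:ap2}
\end{gather}
\end{lm}

\begin{proof}
We use two facts about conditional expectations, for Euclidean random vectors $\xi_n,\xi$.
\begin{itemize}
\item[(E1)] If $\PP(\xi_n\ne\xi)\to0$ and $\zeta_n\to\zeta$ in $L^2$, then $\E[\zeta_n|\xi_n]\to\E[\zeta|\xi]$ in $L^2$.
\item[(E2)] If $\xi_n\to\xi$ in probability and $f(\xi)\in L^2$, then $\E[f(\xi)|\xi_n]\to f(\xi)$ in $L^2$.
\end{itemize}
For (E1), we may assume that $\zeta_n=\zeta$ is bounded. Write the conditional expectations as $f_n(\xi_n)$ and $f(\xi)$, with $f_n,f$ uniformly bounded. Then $\E|f_n-f|^2(\xi_n)=\E[(\zeta-f(\xi_n))\cdot(f_n-f)(\xi_n)]$. The right side vanishes when $\xi_n$ is replaced by $\xi$, so it is $O(\PP(\xi_n\ne\xi))$. For (E2), we may assume that $f$ is bounded and continuous. The error is then at most $\|f(\xi_n)-f(\xi)\|_2$.

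\para{Step 1: Construction for $\theta>0$.}
Let $(S,Z)$, with $Z=(P,Y)$, have law $\rho/T$. Take three further independent variables: $U$ uniform on $[0,1]$, $\Gamma=(\Gamma_1,\Gamma_2)$ standard Gaussian on $E$ with density $\phi$, and $\Xi$ with a density $k$ such that $\sqrt k\in\C^\infty_c(E)$. Let $\chi\in\C_c^\infty(\R^l;[0,1])$ equal $1$ on $B_1$, and put $\iota_R(y)=\chi(y/R)y$. This map has compact support and is the identity on $B_R$. Moreover $|\iota_R(y)|\le|y|$ and $\|D\iota_R\|\le C$.

Let $\mathcal S_R$ be the set of times with $\int|w_s|d\rho_s>R$, enlarged by a Borel null set outside which the properties listed before \eqref{eq:a0} hold. Put $A=\{U\le1/R\}\cup\{S\in\mathcal S_R\}$. For $\delta\in(0,1)$ define
\[
Z'=\Gamma\ \text{ on }A,\qquad Z'=(P,\iota_R(Y))+\delta\Xi\ \text{ on }A^c .
\]
Given $S=s$, the vector $Z'$ has the density $r_s=\gamma_s\phi+(1-\gamma_s)\tilde r_s$. Here $\gamma_s\in\{1/R,1\}$, and $\tilde r_s$ is a convolution with $k_\delta$, the density of $\delta\Xi$. Put $\ell'=\nabla_y\log r$, and define $v',w'$ by the first two of the formulas
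\begin{align*}
v'(S,Z')&=\E\big[\1_{A^c}V_{S,\varphi_S}(Z)\,\big|\,S,Z'\big],\\
w'(S,Z')&=\E\big[\1_{A^c}D\iota_R(Y)w(S,Z)\,\big|\,S,Z'\big],\\
\ell'(S,Z')&=\E\big[\1_{A^c}\delta^{-1}\nabla_y\log k(\Xi)-\1_A\Gamma_2\,\big|\,S,Z'\big].
\end{align*}
The third formula follows by differentiating $r_s$. The functions $(1-\gamma_s)\tilde r_s$, $v'_sr_s$, and $w'_sr_s$ are convolutions of $k_\delta$ with measures whose supports and total variations are bounded uniformly in $s$. As $r_s\ge\phi/R$, property (ii) holds.

To check (i), let $(g,h)\in\T_\theta$. For a function $f$ put $\tilde f(p,y)=\E f((p,\iota_R(y))+\delta\Xi)$. Then
\[
\int(v'_s\cdot\nabla_pg+w_s'\cdot\nabla_yh)r_s\,dz=(1-\gamma_s)\int(V_{s,\varphi_s}\cdot\nabla_p\tilde g+w_s\cdot\nabla_y\tilde h)\,d\rho_s .
\]
In the notation \eqref{eq:test}, the functions $\tilde f-\tilde f(\cdot,0)$ and $\tilde h_0-\tilde h_0(0)$ have compact support, and $\tilde g_0,\tilde f(\cdot,0)\in\C_c^\infty(\R^d)$. So $(\tilde g,\tilde h)$ belongs to $\T_\theta$ after a function of $p$ is subtracted from $\tilde h$. The right side is therefore zero, and $(r,v',w')$ is a regular profile.

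\para{Step 2: Convergence.}
Fix $\delta$, put $\hat Z=Z+\delta\Xi$, and let $R\to\infty$. Then $\PP(Z'\neq\hat Z)\to0$. By (E1), the three conditional expectations above converge in $L^2$ to those of $V_{S,\varphi_S}(Z)$, $w(S,Z)$, and $\delta^{-1}\nabla_y\log k(\Xi)$ given $(S,\hat Z)$. The last of these is $\nabla_y\log(\rho_S*k_\delta)(\hat Z)=\E[\ell(S,Z)|S,\hat Z]$. Now let $\delta\to0$ and use (E2). A diagonal choice gives profiles and vectors $Z_n=(P_n,Y_n)$ such that $(S,Z_n)$ has law $\rho^n/T$, $Y_n\to Y$ in probability, and
\begin{equation}\label{eq:L2conv}
\big(P_n,(v^n,w^n,\ell^n)(S,Z_n)\big)\to\big(P,V_{S,\varphi_S}(Z),w(S,Z),\ell(S,Z)\big)\quad\text{in }L^2 .
\end{equation}
Also $|Y_n|\le C+|Y|+|\Gamma|$.

Since $(S,Y)$ has a density, the laws of $(S,Y_n)$ converge to its law in total variation. By (SD), it follows that $\Phi(S,Y_n,\xi_n)\to\Phi(S,Y,\xi)$ in probability whenever $\Phi$ is a Carath\'eodory function and $\xi_n\to\xi$ in probability. Apply this to $V_{s,\varphi_s}$ and $\Theta^a_s$. Their growth bounds and \eqref{eq:L2conv} give uniform integrability. This proves \eqref{eq:ap2} and the convergence of the second term in \eqref{eq:ap1}. The first term is at most $T\,\E|P_n-P|$.

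\para{Step 3: The case $\theta=0$.}
Carry out Steps 1 and 2 with the variable $p$ omitted. This yields $r^n,w^n,\ell^n$, and $Y_n$. By Lemma \ref{lm:struct}(d), $P=G_*(S,Y)$ for the bounded function $G_*(s,y)=(\lambda_s^{-1}F_s)(\varphi_s,y)$. Choose $G_n\in\C_c^\infty$ with $\|(G_n-G_*)(S,Y_n)\|_2\le1/n$, and put $P_n=G_n(S,Y_n)$. Then $P_n\to P$ in $L^2$. Since $v^n=0=V_{S,\varphi_S}(Z)$, we again have \eqref{eq:L2conv}, and we conclude as before.
\end{proof}

\subsubsection{The Lower Bound}\label{sec:low}
We use two known results. The first is the entropy inequality: for probability measures $\Q\ll\PP$ and every event $A$,
\begin{equation}\label{eq:entineq}
\Q(A)\log\frac1{\PP(A)}\le\Ent(\Q|\PP)+\log2 .
\end{equation}
The second is a special case of the uniqueness theorem for stationary Fokker--Planck equations with a Lyapunov function; see \cite[Chapters 1 and 4]{BKRS} and \cite{BRS}.
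\begin{itemize}
\item[(U)] Let the matrix function $a$ on $\R^n$ be bounded, Lipschitz, and uniformly positive definite. Let $\beta$ be Borel, with $|\beta(z)|\le C(1+|z|)$ and $z\cdot\beta(z)\le C-c|z|^2$. Then at most one probability measure $\pi$ satisfies $\int(\frac12\tr(a\nabla^2f)+\beta\cdot\nabla f)d\pi=0$ for all $f\in\C_c^\infty(\R^n)$.
\end{itemize}

\begin{prop}\label{prop:low}
For every $(\varphi,\rho)$ and $\eta>0$,
\[
\liminf_{\eps\to0}\eps\log\PP\big((X^\eps,\rho^\eps)\in\mathbb B_\eta(\varphi,\rho)\big)\ge-\I_T(\varphi,\rho).
\]
\end{prop}

\begin{proof}
Assume that $\I_T(\varphi,\rho)<\infty$. By \eqref{eq:ON}, we can fix $N$ such that, for every $n$, the events $D=\Omega_N\cap\{|x_0^\eps-\varphi_0|<1/n\}$ satisfy
\begin{equation}\label{eq:D}
\liminf_{\eps\to0}\eps\log\PP(D)\ge-\I_0(\varphi_0).
\end{equation}
Take $L\ge\sup|\varphi|$ as in Lemma \ref{lm:apriori}. Choose $R_\eps\to\infty$ so slowly that $F^\eps-F$, $\lambda^\eps-\lambda$, $b^\eps-b$, and $\Sigma^\eps-\Sigma$ tend to zero uniformly on $[0,T]\times B_L\times B_{R_\eps}$. In Steps 1 and 2 we fix $n$ and use the $n$th profile of Lemma \ref{lm:approx}. Constants in these two steps may depend on $n$.

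\para{Step 1: The artificial velocity and the change of measure.}
If $\theta=0$, put $\kappa=1/n$ and $q_t=G_n(t,Y_t)$. If $\theta>0$, choose $\kappa\in(0,1/n]$ with $\kappa^2\int|\nabla_pr^n|\,dz\,ds\le1/n$. In this case, add an independent $d$-dimensional Brownian motion $W'$ to the probability space, and let $q$ solve
\begin{equation}\label{eq:q}
m_\eps dq_t=\Big(v^n_t+\frac{\kappa^2}2\nabla_p\log r^n_t\Big)(q_t,Y_t)dt+\kappa\sqrt{m_\eps}\,dW'_t,\qquad q_0=0 .
\end{equation}
The drift is Lipschitz in $q$, so there is a unique adapted solution.

In both cases put $\beta=w^n+\frac12\Sigma\ell^n+\frac12\di_y\Sigma$ and
\[
u^\eps_t=\1_D\1_{\{|Y_t|\le R_\eps\}}\big[(\sigma^\eps)^\top(\Sigma^\eps)^{-1}(\beta-b^\eps)\big](t,X_t,q_t,Y_t).
\]
For each small $\eps$ this process is bounded. Let $\Q$ have density $\1_D/\PP(D)$ times the stochastic exponential of $\eps^{-1/2}\int u^\eps\cdot dW$ at time $T$. Under $\Q$, the pair $\tilde W=W-\eps^{-1/2}\int u^\eps dt$, $W'$ is a Brownian motion, and
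\[
dY_t=\eps^{-1}\beta^\eps dt+\eps^{-1/2}\sigma^\eps d\tilde W_t,\qquad\beta^\eps=\beta\1_{\{|y|\le R_\eps\}}+b^\eps\1_{\{|y|>R_\eps\}} .
\]
The function $\beta+\frac12\Sigma y$ is bounded. Together with \eqref{eq:stab}, this gives $y\cdot\beta^\eps\le C-|y|$ for small $\eps$. It\^o's formula for $\langle Y\rangle^{j+1}$, and for $|q|^2$ when $\theta>0$, yields after localization
\begin{equation}\label{eq:mom}
\limsup_{\eps\to0}\E_\Q\int_0^T\big(|q_t|^2+|Y_t|^j\big)dt<\infty\quad\text{for every }j\ge1 .
\end{equation}
We have $\eps\Ent(\Q|\PP)=-\eps\log\PP(D)+\frac12\E_\Q\int_0^T|u^\eps|^2dt$. By \eqref{eq:D}, \eqref{eq:mom}, and the choice of $R_\eps$,
\begin{equation}\label{eq:ent}
\eps\Ent(\Q|\PP)\le\I_0(\varphi_0)+\E_\Q\int_0^T\Theta_{t,X_t}\big(Y_t,(w^n_t,\ell_t^n)(q_t,Y_t)\big)dt+o(1)\le C .
\end{equation}

\para{Step 2: Averaging under $\Q$.}
Let $\Pi^\eps=ds\,\delta_{(q_s,Y_s)}$. We show that $\Pi^\eps\to\rho^n$ in $\Q$-probability. By Lemma \ref{lm:apriori} and \eqref{eq:mom}, the laws of $(X^\eps,\Pi^\eps)$ are tight. Let $(\psi,\Pi)$ be a limit in law along a subsequence.

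By Lemma \ref{lm:occ}, \eqref{eq:entineq}, and \eqref{eq:ent}, for each $\delta>0$ there are $R,\gamma$ such that $\limsup\E_\Q\mu^\eps(K^c)\le\delta$ for all $K\in\K(R,\gamma)$. Since $K^c$ is open, the $(s,y)$-marginal of $\Pi$ obeys the same bound. Hence (SD) gives
\begin{equation}\label{eq:car}
\Phi[X^\eps,\Pi^\eps]\to\Phi[\psi,\Pi]\quad\text{in law, for every bounded Carath\'eodory function }\Phi .
\end{equation}
Introduce the operators
\[
\A_{s,x}h=w^n\cdot\nabla_yh+\frac1{2r^n}\di_y\big(r^n\Sigma\nabla_yh\big),\qquad
\B_sg=v^n\cdot\nabla_pg+\frac{\kappa^2}{2r^n}\di_p\big(r^n\nabla_pg\big).
\]
Thus $\A h=\beta\cdot\nabla_yh+\frac12\tr(\Sigma\nabla_{yy}h)$. Let $(g,h)\in\T_\theta$; if $\theta=0$, take only pairs $(0,h_0)$. Apply It\^o's formula to $H^\eps(q_t,Y_t)$. By \eqref{eq:H}, the boundary terms and the quadratic variation are $O(m_\eps+\eps)$, and the drift is $\B g+\A h+o(1)$ uniformly. The function $\B g+\A h$ is a bounded Carath\'eodory function. By \eqref{eq:car}, its integral against $\Pi$ over $[0,t]\times E$, with $x=\psi_s$, vanishes for every $t$. Using countably many test pairs, we conclude that a.s., for a.e.\ $s$,
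\begin{equation}\label{eq:lim}
\int\big(\B_sg+\A_{s,\psi_s}h\big)d\Pi_s=0\quad\text{for all these }(g,h).
\end{equation}
By the balance condition and integration by parts, $\rho^n_s$ satisfies the same equations, \emph{whatever the value of $\psi_s$}. We check that the equations determine $\Pi_s$. In each case the hypotheses of (U) follow from Definition \ref{def:prof}(ii).
\begin{itemize}
\item If $\theta=0$, then (U) for $\A$ shows that $\Pi_s$ has $y$-marginal $r^n_s$. Moreover, $\Pi$ is carried by the graph of $G_n$.
\item If $0<\theta<\infty$, apply (U) to $(1-\tau)\B+\tau\A$ on $E$.
\item If $\theta=\infty$, first take $g=0$ and $h$ a product of a function of $p$ and a function of $y$. For $\Pi_s$-a.e.\ $p$, the conditional law of $y$ is then stationary for $\A$ with $p$ frozen. So is $r^n_s(\cdot|p)$ for every $p$, because $\di_y(w^nr^n)=0$. By (U), the two laws agree. Next take $(g,h)=(g_0,0)$. The $p$-marginals of $\Pi_s$ and $\rho^n_s$ are then both stationary for
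\[
\frac{\kappa^2}2\Delta+\bar\beta\cdot\nabla,\qquad\bar\beta(p)=\int\Big(v^n_s+\frac{\kappa^2}2\nabla_p\log r^n_s\Big)r^n_s(y|p)dy .
\]
As $\bar\beta+\kappa^2p/2$ is bounded, they agree by (U).
\end{itemize}
Thus $\Pi=\rho^n$. By \eqref{eq:car}, \eqref{eq:mom}, and truncation,
\begin{equation}\label{eq:lln}
\E_\Q\Big|\int_0^T\Phi(t,q_t,Y_t)dt-\int\Phi\,d\rho^n\Big|\to0
\end{equation}
for every Carath\'eodory function $\Phi(s,z)$ with $|\Phi|\le C(1+|p|+|y|^j)$ for some $j$.

\para{Step 3: The true velocity follows the artificial one.}
From now on $C$ does not depend on $n$. Call nonnegative random variables $\mathcal R=\mathcal R^{n,\eps}$ \emph{negligible} if $\lim_n\limsup_\eps\E_\Q\mathcal R=0$. In all regimes,
\[
m_\eps dq_t=\big(v^n_t(q_t,Y_t)+e_t\big)dt+\sqrt{m_\eps}\,dM_t ,
\]
where $\int_0^T|e_t|dt$ is negligible and $M$ is a $\Q$-martingale with $\tr d\langle M\rangle_t\le C\kappa^2dt$ for small $\eps$. For $\theta>0$, this follows from \eqref{eq:q}, \eqref{eq:lln}, and the choice of $\kappa$. For $\theta=0$, It\^o's formula shows that $e$ and $d\langle M\rangle/dt$ are $O(m_\eps/\eps)$ for fixed $n$.

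The difference $\xi=p^1-q$ satisfies $m_\eps d\xi=(-\lambda_t(\varphi_t,Y_t)\xi+\zeta_t)dt-\sqrt{m_\eps}\,dM$, where
\[
\zeta_t=(V^\eps_{t,X_t}-V_{t,X_t})(p^1_t,Y_t)+(V_{t,X_t}-V_{t,\varphi_t})(p^1_t,Y_t)+(V_{t,\varphi_t}-v^n_t)(q_t,Y_t)-e_t .
\]
Recall that $|p^1|\le C_N$. The first term is at most $o(1)+C\1_{\{|Y_t|>R_\eps\}}$, so its $L^1[0,T]$-norm is negligible by \eqref{eq:mom}. The second is at most $C\omega(|X_t-\varphi_t|)$. The $L^1[0,T]$-norm of the third is negligible by \eqref{eq:lln} and \eqref{eq:ap1}.

Write $\xi=\xi'+\xi''$, where $m_\eps d\xi''=-\lambda_t(\varphi_t,Y_t)\xi''dt-\sqrt{m_\eps}\,dM$ and $\xi''_0=0$. It\^o's formula gives $\E_\Q|\xi_t''|^2\le C\kappa^2/\kappa_0$. Variation of constants gives $\kappa_0\int_0^t|\xi'|ds\le m_\eps|q_0|+\int_0^t|\zeta|ds$. With the bound on $p^0$, we obtain a negligible $\mathcal R$ such that
\begin{equation}\label{eq:pq}
\int_0^t|p_s-q_s|ds\le\mathcal R+C\int_0^t\omega(|X_s-\varphi_s|)ds,\qquad t\le T .
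\end{equation}

By \eqref{eq:lln}, $\int_0^t(q_s-\int p\,d\rho^n_s)ds\to0$ in $L^1(\Q)$ for each $t$. By \eqref{eq:mom} and the Cauchy--Schwarz inequality, the same holds for the supremum over $t$. So \eqref{eq:ap1} shows that $\sup_t|\int_0^t(q_s-\dot\varphi_s)ds|$ is negligible. As $|x_0^\eps-\varphi_0|<1/n$, there is a negligible $\mathcal R'$ with
\[
|X_t-\varphi_t|\le\mathcal R'+C\int_0^t\omega(|X_s-\varphi_s|)ds .
\]
Bihari's inequality and $\int_0^1dr/\omega(r)=\infty$ bound $\sup_t|X_t-\varphi_t|$ by a fixed function of $\mathcal R'$ that tends to zero with $\mathcal R'$. The distance from $\rho^\eps$ to $\Pi^\eps$ is at most $\int_0^T|p-q|ds$. Therefore \eqref{eq:pq}, Step 2, and $\rho^n\to\rho$ give, for every $a>0$,
\[
\varsigma_n:=\limsup_{\eps\to0}\Q\big((X^\eps,\rho^\eps)\notin\mathbb B_a(\varphi,\rho)\big)\to0\quad\text{as }n\to\infty .
\]

\para{Step 4: The cost.}
Let $a<\eta$. In \eqref{eq:ent}, bound $\Theta_{t,X_t}$ by $\Theta^a_t$ on the event $(X^\eps,\rho^\eps)\in\mathbb B_a(\varphi,\rho)$, and by $\Theta_t^{2L}$ off this event. By \eqref{eq:lln} and \eqref{eq:entineq}, for large $n$ the lower limit in the proposition is at least
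\[
-\frac1{1-\varsigma_n}\Big(\I_0(\varphi_0)+\int\Theta_s^a(y,w^n,\ell^n)d\rho^n+\varsigma_n\int\Theta_s^{2L}(y,w^n,\ell^n)d\rho^n\Big).
\]
Let $n\to\infty$, using \eqref{eq:ap2}. Then let $a\to0$, using \eqref{eq:a0}.
\end{proof}

\subsubsection{Completion of the Proof}\label{sec:compl}
Propositions \ref{prop:up} and \ref{prop:low} give the weak LDP on $[0,T]$, and show that $\I_T$ is lower semicontinuous \cite[Theorem 4.1.11]{DZ}. Exponential tightness upgrades this to the LDP with compact level sets \cite[Lemma 1.2.18]{DZ}. The Dawson--G\"artner theorem \cite[Theorem 4.6.1]{DZ} gives the LDP on $\R_+$ with rate function $\sup_T\I_T=\I^\theta$. This proves Theorem \ref{thm:main}.

We turn to the formulas of Section \ref{sec:rep}. The one for $\theta=0$ follows from \eqref{eq:J} and Lemma \ref{lm:struct}(d). The one for $0<\theta<\infty$ is Lemma \ref{lm:riesz}(a). For $\theta=\infty$, the function $g_0$ enters \eqref{eq:J} linearly and independently of $h$, which forces the constraint in \eqref{eq:Jinf}. The supremum over $h$ is then computed as in Lemma \ref{lm:riesz}(b), with $\bar\pi(dp)$ in place of $ds$.

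Corollary \ref{cor} follows from the contraction principle. The infimum over $\rho$ can be taken under the time integral, because $J^\theta$ and the constraints are Borel, so $\delta e^{-s}$-minimizers can be selected measurably \cite[Section 7.7]{BS}. Finally, let $\JJ(\nu)<\infty$. By Lemma \ref{lm:struct}(b), $\nu$ has a density $r$ with $\sqrt r\in W^{1,2}(\R^l)$. By \eqref{eq:ibp},
\[
\JJ(\nu)=\sup_{h}\int\Big(\nabla h\cdot\big(\tfrac12\di(\Sigma r)-br\big)-\tfrac12|\nabla h|^2_\Sigma\,r\Big)dy .
\]
With \eqref{eq:L0}, this identifies the rate function for $\theta=0$ with that of \cite{NY}. \qed

\section{Validity of the Overdamped Rate Function and Sharpness}\label{sec:sharp}
We now determine when inertia is invisible in the LDP for $(X^\eps,\mu^\eps)$.

\begin{thm}\label{thm:crit}
Let Assumptions \ref{asp:1} and \ref{asp:2} hold with scalar friction. Fix $(s,x)$ and $\theta\in(0,\infty]$. Then $\Lambda^\theta_{s,x}=\Lambda^0_{s,x}$ if and only if $\lambda_s(x,\cdot)$ or $F_s(x,\cdot)/\lambda_s(x,\cdot)$ is constant almost everywhere.
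\end{thm}

Theorem \ref{thm:main} applies along any sequence on which $m_\eps/\eps$ converges in $[0,\infty]$. So if the condition of Theorem \ref{thm:crit} holds at every $(s,x)$, the overdamped LDP is valid for every $m_\eps\to0$. If the coefficients do not depend on $(s,x)$ and the condition fails, it is valid exactly when $m_\eps=o(\eps)$. The next result concerns the other hypotheses on the particle.

\begin{prop}\label{prop:sharp}
{\rm(a)} Let $m_\eps\to0$, and let Assumption \ref{asp:1} hold. If $X^\eps$ obeys the LDP in $\C(\R_+,\R^d)$ with any rate function, then \eqref{eq:vel} holds.

{\rm(b)} Theorem \ref{thm:main} becomes false if Assumption \ref{asp:2}{\rm(a)} admits any given concave modulus $\omega$ with $\int_0^1dr/\omega(r)<\infty$.
\end{prop}

\subsection{Proof of Theorem \ref{thm:crit}}
We omit $(s,x)$ and put $G=F/\lambda$.

\para{Sufficiency.}
Let $J^\theta(\pi)<\infty$. Then $p$ is bounded under $\pi$, the $y$-marginal $\nu$ has a density, and $\int V\cdot\nabla g_0\,d\pi=0$ for all smooth $g_0$. If $\lambda$ is constant, take $g_0$ linear. If $G$ is constant, take $g_0=|p-G|^2$. In both cases $\int p\,d\pi=\int G\,d\nu$.

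By \eqref{eq:L0}, it remains to show that $\inf_v\Lambda^\theta(v,\nu)=\JJ(\nu)$. Consider \eqref{eq:sys} with the limit coefficients frozen at $(s,x)$, with $\sigma=\Sigma^{1/2}$ and zero initial data. It has a global weak solution, by Girsanov's theorem and Assumption \ref{asp:2}(c), and it satisfies our assumptions. By the LDP on $[0,1]$, the rate function of $\mu^\eps$ at $ds\,\nu(dy)$ is $\inf_v\Lambda^\theta(v,\nu)$. For this system $\mu^\eps$ does not depend on the mass. Since rate functions are unique, the value is the same as for $\theta=0$, namely $\JJ(\nu)$.

\para{Necessity.}
Suppose that neither $\lambda$ nor $G$ is a.e.\ constant. If any two points of a subset of a product agree in one coordinate, then some coordinate is constant on the subset. So there are Lebesgue points $y_1,y_2$ of $(F,\lambda)$ at which the values satisfy $\lambda_1\ne\lambda_2$ and $G_1\ne G_2$. Let $\bar y$ be $2$-periodic, equal to $y_1$ on $[0,1)$ and to $y_2$ on $[1,2)$. Let $\bar p$ be the periodic solution of $\dot{\bar p}=\lambda(\bar y)(G(\bar y)-\bar p)$. Then
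\begin{equation}\label{eq:gap}
\int_0^2\big(\bar p_t-G(\bar y_t)\big)dt=-\int_0^2\frac{\dot{\bar p}_t}{\lambda(\bar y_t)}dt=\Big(\frac1{\lambda_2}-\frac1{\lambda_1}\Big)(\bar p_1-\bar p_0)\ne0 .
\end{equation}
Indeed, $\bar p_1=\bar p_0$ would force $G_1=\bar p_0=G_2$. We construct measures $\pi^\delta$ with $J^\theta(\pi^\delta)<\infty$ such that $\int(p-G)d\pi^\delta$ tends to one half of \eqref{eq:gap} as $\delta\to0$. By \eqref{eq:L0}, this gives a point at which $\Lambda^\theta$ is finite and $\Lambda^0$ is infinite.

Let $\theta=\infty$, and let $\nu_i$ be the Gaussian law with mean $y_i$ and covariance $\delta I$. By \eqref{eq:ibp}, $\JJ(\nu_i)<\infty$. Put $\nu_{(t)}=\nu_i$ when $\bar y_t=y_i$, and let $p^\delta$ be the periodic solution of $\dot p^\delta_t=\int V(p^\delta_t,y)\nu_{(t)}(dy)$. Set $\pi^\delta=\frac12\int_0^2\delta_{p^\delta_t}\otimes\nu_{(t)}\,dt$. By periodicity, $\int V\cdot\nabla g_0\,d\pi^\delta=0$. Hence \eqref{eq:J} gives $J^\infty(\pi^\delta)\le\frac12(\JJ(\nu_1)+\JJ(\nu_2))$. As the $y_i$ are Lebesgue points, $p^\delta\to\bar p$ uniformly and $\int G\,d\nu_i\to G_i$.

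Let $0<\theta<\infty$. Let $\bar y^\delta$ be smooth, $2$-periodic, and equal to $\bar y$ at distance at least $\delta$ from the integers. Let $Z$ be the stationary solution of $dZ=-\delta^{-1}Zdt+dW$ in $\R^l$, and let $U$ be independent and uniform on $[0,2]$. The processes
\[
Y_t=\bar y^\delta_{t+U}+Z_t,\qquad P_t=\int_{-\infty}^t\exp\Big\{-\int_r^t\lambda(Y_{r'})dr'\Big\}F(Y_r)dr
\]
are jointly stationary, $P$ is bounded, and $\dot P=V(P,Y)$. Let $\pi^\delta$ be the law of $(P_0,Y_0)$. By It\^o's formula, it satisfies \eqref{eq:FP} with $\vartheta=1$, unit diffusion matrix, and some $\beta\in L^2(\pi^\delta)$. The same identity holds for $f=g_0(p)$ and $f=h_0(y)$. By Lemma \ref{lm:fisher}, $\pi^\delta$ has a score $\ell$. Since $\tau/\theta=1-\tau$, the pair $(V,w)$ is balanced for $w=(\beta-\ell/2)/\theta$. As $Y_0$ has all moments, \eqref{eq:uw} defines a solution $u\in L^2(\pi^\delta)$ of \eqref{eq:stat}. Thus $J^\theta(\pi^\delta)<\infty$. Finally, $(F,\lambda)(Y_t)\to(F,\lambda)(\bar y_{t+U})$ in probability for each $t$, because the $y_i$ are Lebesgue points. Hence $P_0\to\bar p_U$ and $G(Y_0)\to G(\bar y_U)$ in $L^1$. \qed

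\begin{rem}
Formula \eqref{eq:gap} also shows that \cite[Theorem 3.1]{NY}, on general fast processes $\xi^\eps$, needs a hypothesis on the time scale of $\xi^\eps$. Take $\xi^\eps_t=\bar y_{t/\eps^2}$, mass $\eps^2$, and zero initial data. Both systems are then deterministic. The first-order solution converges to $t(G_1+G_2)/2$, while the second-order solution converges to the different limit $\frac t2\int_0^2\bar p_r\,dr$.
\end{rem}

\subsection{Proof of Proposition \ref{prop:sharp}}
(a) Fix $M$. Since the level set at height $M$ is compact, there is $L$ with the following property. For every $\delta>0$ there is $t_0\in(0,1)$ such that the event
\[
A=\Big\{\sup_{t\le1}|X_t|<L,\ \sup_{t\le t_0}|X_t-X_0|<\delta\Big\}
\]
satisfies $\limsup\eps\log\PP(A^c)\le-M$. On $A$, both $\|\lambda^\eps\|$ and $|p^1|$ are bounded on $[0,1]$ by a constant $C_L$. Put $t=m_\eps/(2C_L)$, which is less than $t_0$ for small $\eps$. Then $\|U(r,0)-I\|\le1/2$ for $r\le t$. By \eqref{eq:voc}, $|X_t-X_0|\ge t|x_1^\eps|/2-C_Lt$. Hence $m_\eps|x_1^\eps|\le4C_L\delta+2C_Lm_\eps$ on $A$. As $\delta$ and $M$ are arbitrary, \eqref{eq:vel} follows.

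(b) Take $d=1$, $\lambda=1$, $F(x)=\omega(x^+)$, $x_0^\eps=-\eps$, and $x_1^\eps=0$, with an autonomous Ornstein--Uhlenbeck environment. Then $X^\eps\equiv-\eps$. The equation $\dot\varphi=\omega(\varphi)$, $\varphi_0=0$, has a nonzero solution $\varphi$. Let $\rho_s$ be the product of $\delta_{\dot\varphi_s}$ and the invariant law of the environment. Then $\I^\theta(\varphi,\rho)=0$, and the lower bound fails at this point. \qed

\section{Examples}\label{sec:ex}
Consider a particle pulled by a unit force through a medium with fluctuating friction:
\begin{equation}\label{eq:ex}
m_\eps\ddot X^\eps_t=1-\lambda(Y^\eps_t)\dot X^\eps_t,\qquad dY^\eps_t=-\frac1\eps Y^\eps_tdt+\sqrt{\frac2\eps}\,dW_t .
\end{equation}
Here $d=l=1$, the initial data are zero, and $\lambda\ge\kappa_0$ is bounded, Borel, and not a.e.\ constant. Let $\nu_*$ be the standard Gaussian law.

\subsection{The Mean Speed Determines the Regime}
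Let $J^\theta(\pi)=0$, so that \eqref{eq:stat} holds with $u=0$. By (U), the $y$-marginal of $\pi$ is $\nu_*$. We compute $v(\theta)=\int p\,d\pi$. Formulas \eqref{eq:L0} and \eqref{eq:Jinf} give
\[
v(0)=\int\lambda^{-1}d\nu_*,\qquad v(\infty)=\Big(\int\lambda\,d\nu_*\Big)^{-1}.
\]
These are the two mobilities found in \cite{FA}.

For $0<\theta<\infty$, let $\psi(y)$ be the conditional mean of $p$ given $y$. Testing \eqref{eq:stat} with $f=p\,k(y)$ gives $\int\psi(\lambda k-\theta\LL k)d\nu_*=\int k\,d\nu_*$ for $k\in\C_c^\infty(\R)$. The Ornstein--Uhlenbeck operator $\LL$ is essentially self-adjoint on this domain in $L^2(\nu_*)$. So $\psi=(\lambda-\theta\LL)^{-1}1$, and
\[
v(\theta)=\int\psi\,d\nu_*=\max_{k\in W^{1,2}(\nu_*)}\int\big(2k-\lambda k^2-\theta|k'|^2\big)d\nu_* .
\]
The unique maximizer is $\psi$, and it is not constant, because $\lambda$ is not. Moreover, $v(0)$ bounds $\int(2k-\lambda k^2)d\nu_*$ from above, and $v(\infty)$ is the maximum over constant $k$. Hence $v$ is strictly decreasing on $[0,\infty]$.

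By Corollary \ref{cor}, $X^\eps_t$ converges to $v(\theta)t$ locally uniformly, with exponentially small probability of deviation. Distinct values of $\theta$ thus give distinct rate functions for $X^\eps$. Consequently, for \eqref{eq:ex} with $m_\eps\to0$, the family $X^\eps$ obeys an LDP if and only if $m_\eps/\eps$ converges in $[0,\infty]$.

\subsection{Averaging the Coefficients Gives the Wrong Rate}
Let $\theta=\infty$ and $\lambda=1+96\cdot\1_{\{y>0\}}$. If one first averages the coefficients and then drops the mass, the predicted cost per unit time of the speed $v$ is $\inf\{\JJ(\nu):v\int\lambda\,d\nu=1\}$. Here $\JJ(\nu)=\int|k'|^2d\nu_*$ with $k=(d\nu/d\nu_*)^{1/2}$; see \cite{DV}.

Take $v=1/25$, so that the constraint reads $\nu(y>0)=1/4$. The Gaussian Poincar\'e inequality and the Cauchy--Schwarz inequality on each half-line give
\[
\JJ(\nu)\ge1-\Big(\int k\,d\nu_*\Big)^2\ge1-\Big(\sqrt{1/8}+\sqrt{3/8}\Big)^2=\frac{2-\sqrt3}4>0.066 .
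\]
The true cost is smaller. The probability measure $\nu_-=2y^2\1_{\{y<0\}}\nu_*$ has $\JJ(\nu_-)=1$ and $\int\lambda\,d\nu_-=1$, whereas $\int\lambda\,d\nu_*=49$. The measure
\[
\pi=\tfrac{49}{50}\,\delta_{1/49}\otimes\nu_*+\tfrac1{50}\,\delta_1\otimes\nu_-
\]
has mean speed $1/25$ and satisfies the constraint in \eqref{eq:Jinf}. Hence $\inf_\nu\Lambda^\infty(1/25,\nu)\le J^\infty(\pi)=0.02$. In this deviation the environment is typical most of the time. It stays in the region of low friction during occasional periods, which are long compared with $m_\eps$ and short compared with $1$.

\end{document}
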